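# How to count the lightest scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the unitarized quark model one bare quark-antiquark state can produce two resonance poles. I determine how many poles the model produces, at arbitrary coupling. The left-hand cut, the circular cut and the line $\mathrm{Im}\,s=-6\pi k_0^2$, with $k_0$ the cutoff, form a wall that no pole can cross. The poles inside the wall can be counted exactly. One bare state, coupled to any number of suitably ordered thresholds, never gives more than two second-sheet poles there, and the running mass at a single energy decides whether it gives two. With one channel, $N$ bare states give $N+1$ poles. For equal meson masses the extra resonance requires the Adler zero, and the count is the same for Gaussian and multipole form factors. In the chiral limit I find the exact range of parameters in which the $\sigma$ and its partner both lie above threshold.

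## 1. Introduction

This paper builds on Törnqvist's coupled channel model of the scalar nonet [1,2]. Törnqvist and Roos [3] found that a strongly coupled bare $q\bar q$ state can show up in it as two resonance poles. They interpreted the $f_0(980)$ and $f_0(1370)$ in this way, and located the $\sigma$ at $470-i250$ MeV.

Such doubling was seen earlier in a related model [4] and has been studied numerically since [5–7]. The closest work is that of Wolkanowski, Giacosa and Rischke [7], who repeated the isovector pole search of Ref. [3] and found a second-sheet pole not listed there. A search cannot show that a list is complete, however.

The analytic results known to me are of two kinds. At weak coupling, each bare state has images on the various sheets [8], and further poles come out of the singularities of the form factor [9]. For rational form factors one can count the roots of a polynomial, but the total then grows with the power chosen [10]. I know of no count at finite coupling for the relativistic many-channel model, and of no upper bound.

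Under the kinematic conditions stated below, I obtain:

- a formula for the number of poles on each sheet, for any number of bare states and channels;
- a bound of two poles per adjacent sheet for one bare state, with a necessary and sufficient condition for doubling;
- the exact critical coupling for two poles above threshold in the chiral limit;
- a proof that, for equal masses, doubling into two resonances needs the Adler zero.

The tool is the argument principle, as used in Levinson's theorem, in Penrose's stability criterion and, for hadrons, by Kamiya and Hyodo [11]. The new ingredient is a contour that works for all couplings at once. The numbers I derive come from closed formulas, and no pole search is used.

## 2. Counting poles in the S-waves

### 2.1 The model

Take $N$ bare states with a real symmetric squared-mass matrix $M$, and $n$ channels with meson masses $m_i,m_i'$. Channel $i$ has a real coupling vector $g_i\neq0$ and an Adler zero $a_i$. Put

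$$s_i=(m_i+m_i')^2,\quad d_i=(m_i-m_i')^2,\quad c_i=s_id_i,\quad \Lambda=4k_0^2,$$

with $s_1\le s_2\le\dots$ and $0\le a_i<s_i$. The model of Refs. [1–3] is defined by

$$\rho_i(s)=(s-a_i)\frac{k_i}{\sqrt s}\,e^{-k_i^2/k_0^2},\qquad k_i^2=\frac{(s-s_i)(s-d_i)}{4s},\tag{1}$$

$$D(s)=M-s+\Pi(s),\qquad \Pi(s)=-\sum_i g_ig_i^T\,\frac1\pi\int_{s_i}^\infty\frac{\rho_i(t)\,dt}{t-s}.\tag{2}$$

I write $s=x-iy$ with $y\ge0$, and values on the real axis are limits from below. A sheet is labelled by the set $A$ of channels whose cuts have been crossed. On it the inverse propagator is

$$D_A=D-2i\sum_{i\in A}\rho_i\,g_ig_i^T,\qquad f_A=\det D_A .\tag{3}$$

Sheet II is $A=\{1\}$. The sheet $\{1,\dots,j\}$ adjoins the physical region between $s_j$ and $s_{j+1}$.

By a pole I mean a zero of $f_A$ with $y>0$, counted with multiplicity. Such a zero is a pole of the amplitudes $g_i^TD_A^{-1}g_l$, because $\det(M-s)/f_A$ is a polynomial in them with analytic coefficients.

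I assume that there is no tachyon, so that $D(0)$ is positive definite. For a matrix $Y$ write $\mathrm{Re}\,Y=(Y+Y^\dagger)/2$ and $\mathrm{Im}\,Y=(Y-Y^\dagger)/2i$. Then (2) gives

$$\mathrm{Im}\,D\ge y,\qquad \mathrm{Re}\,D\ge D(0)>0\quad\text{for } x\le0 .\tag{4}$$

Define

$$h=\tfrac32\pi\Lambda=6\pi k_0^2,\qquad b_i=a_i+\tfrac12(s_i+d_i)+c_i/\Lambda .$$

I call the sheet $A$ *admissible* if $b_i\le h$ for all $i\in A$, and if there is a radius $0<\varrho<s_1$ such that each $i\in A$ satisfies

$$\varrho^2=c_i,\qquad\text{or}\qquad \varrho^2>c_i\ \text{ and }\ \frac{\varrho}{s_i-\varrho}+\frac{2\varrho}{\Lambda}\le1 .\tag{5}$$

These conditions involve neither couplings nor bare masses. Poles will be counted in

$$\mathcal G=\{\,s:\ 0<y<h,\ |s|>\varrho\,\}.$$

For equal masses any small $\varrho$ will do. Otherwise I take $\varrho=\sqrt{c_1}$, the radius of the circular cut.

The fitted $k_0=0.56$ GeV gives $h=5.9\ \mathrm{GeV}^2$, whereas all poles tabulated in Ref. [1] have $y<1\ \mathrm{GeV}^2$. From Table 1, sheets II and III are admissible for $I=1$ and $I=\frac12$. For $I=0$, so is every sheet on which the $\eta\eta'$ cut is not crossed.

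**Table 1.** Kinematic constants in GeV², for $m_{\pi,K,\eta,\eta'}=138,\,495,\,547,\,958$ MeV. The $K\pi$ Adler zero is the chiral value used in Ref. [6].

| $I$ | channel | $s_i$ | $d_i$ | $a_i$ | $b_i$ |
|---|---|---|---|---|---|
| 1 | $\pi\eta$ | 0.469 | 0.167 | 0 | 0.381 |
| 1 | $K\bar K$ | 0.980 | 0 | 0 | 0.490 |
| 1 | $\pi\eta'$ | 1.201 | 0.672 | 0 | 1.58 |
| ½ | $K\pi$ | 0.401 | 0.127 | 0.233 | 0.538 |
| ½ | $K\eta$ | 1.086 | 0.003 | 0 | 0.547 |
| ½ | $K\eta'$ | 2.111 | 0.214 | 0 | 1.52 |
| 0 | $\pi\pi$ | 0.076 | 0 | 0.010 | 0.048 |
| 0 | $K\bar K$ | 0.980 | 0 | 0 | 0.490 |
| 0 | $\eta\eta$ | 1.197 | 0 | 0 | 0.598 |
| 0 | $\eta\eta'$ | 2.265 | 0.169 | 0 | 1.52 |
| 0 | $\eta'\eta'$ | 3.671 | 0 | 0 | 1.84 |

### 2.2 A wall that no pole can cross

**Lemma.** *On an admissible sheet, $D_A$ is invertible and $\mathrm{Im}\,D_A\ge0$ on the line $y=h$, on the semicircle $|s|=\varrho$, $y>0$, and on the half-line $s\le-\varrho$.*

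*Proof.* By (3) and (4) it suffices to show that $\mathrm{Re}\,\rho_i\le0$ there for each $i\in A$. I drop the index on $a,b,c,d$.

For real $u$ let $\theta_u=\arg(u-s)\in(0,\pi)$, which decreases with $u$. The phase $\phi$ of $\rho_i$ is given by

$$\phi+\pi=\theta_a+\tfrac12\theta_{s_i}+\tfrac12\theta_d-\theta_0+\frac y\Lambda\Big(1-\frac c{|s|^2}\Big).\tag{6}$$

*The half-line.* All the angles vanish, so $\phi=-\pi$.

*The line $y=h$.* The angles in (6) add up to at most $\theta_0<\pi$, so $\phi<3\pi/2$. For $u\ge0$ one has $-\partial_u\theta_u=\sin^2\theta_u/h\le\theta_0/h$, and hence $\theta_u\ge\theta_0(1-u/h)$. Also $h/|s|^2=\sin^2\theta_0/h\le\theta_0/h$. Therefore

$$\phi\ge\frac\pi2+\theta_0\Big(1-\frac bh\Big)\ge\frac\pi2 .$$

*The semicircle.* For $u>0$ the product $(u-s)(\varrho^2/u-s)$ equals $-s\,(u+\varrho^2/u-2x)$, a positive multiple of $-s$. Thus

$$\theta_u+\theta_{\varrho^2/u}=\theta_0 .\tag{7}$$

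Since $d\le\varrho^2/s_i$, this gives $\theta_{s_i}+\theta_d\ge\theta_0$. So $\phi+\pi\ge\theta_a-\theta_0/2>-\pi/2$.

If $\varrho^2=c$, then $\phi+\pi$ equals $\theta_a-\theta_0/2$, which is below $\pi/2$. In the other case of (5), write $s=\varrho e^{-it}$. Then $\theta_0=\pi-t$, $y\le\varrho t$ and $\theta_{s_i}\le\varrho t/(s_i-\varrho)$, so

$$\phi+\pi\le\tfrac12\theta_0+\tfrac12\theta_{s_i}+\frac y\Lambda\le\frac\pi2-\frac t2\Big[1-\frac\varrho{s_i-\varrho}-\frac{2\varrho}\Lambda\Big]\le\frac\pi2 .$$

Hence $\cos\phi\le0$ on all three pieces. ∎

### 2.3 The count

Since $d_i\le\varrho$ for $i\in A$, the matrix $D_A$ is real and symmetric on $[\varrho,s_1]$. I exclude the borderline parameter values at which $f_A$ vanishes at $\varrho$ or on $[s_1,\infty)$. The following quantities enter the count.

- $P_A$ is the number of poles in $\mathcal G$.
- $V_A$ is the number of real zeros of $f_A$ in $(\varrho,s_1)$, with multiplicity.
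- $n_A(x)$ is the number of negative eigenvalues of $\mathrm{Re}\,D_A(x)$.
- $r_A$ is the dimension of the span of the $g_i$ with $i\in A$.
- $\Delta_A$ is the increase of $\arg f_A(x)$ as $x$ runs from $s_1$ to $\infty$.

A pole and its complex conjugate can meet on the real axis and become two virtual or bound states. Such pairs are recorded by

$$R_A=\tfrac12\big[V_A+n_A(\varrho)+n_A(s_1)\big].$$

This is an integer, since $f_A$ has the sign $(-1)^{n_A}$. It vanishes exactly when $D_A$ is positive definite on $[\varrho,s_1]$.

On sheet II, $R=0$ whenever there is no bound or virtual state. Indeed $\rho_1$ vanishes at $\max(a_1,d_1)$, and $-2i\rho_1>0$ for $d_1<x<a_1$.

**Result 1.** *On every admissible sheet, for all couplings and bare masses,*

$$P_A+R_A=r_A+\tfrac12\big[N+n_A(s_1)-\Delta_A/\pi\big].\tag{8}$$

*Proof.* If $Y$ is invertible and $\mathrm{Im}\,Y\ge0$, its eigenvalues have phases in $[0,\pi]$. Their sum $\Theta(Y)$ is a continuous branch of $\arg\det Y$. For real symmetric $Y$ it is $\pi$ times the number of negative eigenvalues. By the Lemma, the phase change along any piece of the wall is the difference of $\Theta(D_A)$ at its two ends.

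Cut $\mathcal G$ off at $x=\pm X$, with $X$ large. The integrals in (2) are bounded, so $D_A=-s+O(1)$ at the right end. At the left end,

$$\frac{D_A}{-s}=1+o(1)+2ie^{-s/\Lambda}\,[Q+o(1)],\qquad Q=\tfrac12\sum_{i\in A}e^{(s_i+d_i)/\Lambda}g_ig_i^T .$$

The last $o(1)$ acts only within the range of $Q$. Apply Gershgorin's theorem in a basis that diagonalizes $Q$. It shows that $r_A$ eigenvalues of $D_A/(-s)$ have the form $2ie^{-s/\Lambda}\lambda\,[1+o(1)]$ with $\lambda>0$, while the others tend to 1.

The large eigenvalues thus have phase $\pi/2+y/\Lambda$, which grows from $\pi/2$ to $2\pi$ across the strip. So, as $X\to\infty$, $\Theta$ tends to $r_A\pi/2$ at $-X$, to $0$ at $-X-ih$, and to $N\pi$ at $X-ih$.

Table 2 lists the resulting phase changes around the boundary. Their sum is $2\pi P_A$, which gives (8). ∎

**Table 2.** Change of $\arg f_A$ around $\mathcal G$, counterclockwise, as $X\to\infty$.

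| | piece | change |
|---|---|---|
| (a) | $X$ to $s_1$ | $-\Delta_A$ |
| (b) | $s_1$ to $\varrho$, passing below the real zeros | $-\pi V_A$ |
| (c) | semicircle, then on to $-X$ | $r_A\pi/2-\pi n_A(\varrho)$ |
| (d) | $-X$ to $-X-ih$ | $3r_A\pi/2$ |
| (e) | $-X-ih$ to $X-ih$ | $N\pi$ |
| (f) | $X-ih$ to $X$ | $0$ |

Equation (8) has three direct consequences.

**The last sheet.** If $A$ contains all channels, then $\mathrm{Im}\,D_A\le0$ on the cut. The eigenvalue phases now lie in $[-\pi,0]$, so $\Delta_A=-\pi[N-n_A(s_1)]$ and

$$P_A+R_A=N+r_A .\tag{9}$$

With one channel the right side is $N+1$. If all nine pseudoscalars are degenerate, $r_A=N$ for the scalar nonet, and the whole nonet is doubled at any nonzero coupling.

**The second sheet.** The elastic element $S_{11}=|S_{11}|e^{2i\delta}$ is the complex conjugate of $f_{\rm II}/\det D$. Without bound states the phase of $\det D$ increases by $N\pi$ along the cut, so $2\delta(\infty)=N\pi-\Delta_{\rm II}$ if $\delta(s_1)=0$. If there are no virtual states either,

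$$P_{\rm II}=1+\delta(\infty)/\pi .\tag{10}$$

There is exactly one pole more than the total phase shift suggests.

**All sheets together.** Let every channel have equal masses and $b_i\le h$. For small $\varrho$ one has $n_A(\varrho)=0$, because near $s=0^+$ each $-2i\rho_i$ is positive or tends to zero.

At each point of the cut, switching the membership in $A$ of all open channels turns $f_A$ into its complex conjugate. So $\prod_Af_A>0$ and $\sum_A\Delta_A=0$, where the physical sheet is included. Hence

$$\sum_A(2P_A+V_A)=2^nN+2\sum_Ar_A .\tag{11}$$

The first term is the Eden–Taylor count [8], and the second is the number of extra zeros. For one bare state the total is $3\cdot2^n-2$.

## 3. One $q\bar q$ state gives at most two poles on a sheet

Let $g_i=\gamma_iv$ with a common vector $v$. This is automatic for $N=1$, and it also covers a tower of states with proportional couplings. Assume that consecutive channels obey

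$$b_{i+1}\ge b_i,\qquad s_{i+1}^2>s_i^2+d_i^2+2a_i^2 .\tag{12}$$

All three sectors in Table 1 do. For the sheet $\{1,\dots,j\}$ define

$$w(x)=\sum_{i\le j}\gamma_i^2\rho_i(x)\,\theta(x-s_i)-\sum_{i>j}\gamma_i^2\rho_i(x)\,\theta(x-s_i),$$

where $\theta$ is the step function.

**Result 2.** *The function $w$ has at most one zero $s_*$ above $s_1$. If the sheet $A=\{1,\dots,j\}$ is admissible, then*

$$P_A+R_A=1+n_*,\tag{13}$$

*where $n_*$ is the number of negative eigenvalues of $\mathrm{Re}\,D(s_*)$, and $n_*=N$ if $w$ has no zero.*

*In particular, one bare state of mass $m_0$ never gives more than two poles in $\mathcal G$. If $R_A=0$, it gives two when $s_*$ is absent or*

$$m_0^2+\mathrm{Re}\,\Pi(s_*)<s_*,\tag{14}$$

*and exactly one otherwise.*

*Proof.* Put $e(u)=u^2/(x-u)$. Differentiating (1) gives

$$x^2\Big[\frac{\rho_i'}{\rho_i}-\frac1x+\frac1\Lambda\Big]=b_i+e(a_i)+\tfrac12e(s_i)+\tfrac12e(d_i).$$

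For $l>i$ and $x>s_l$, condition (12) implies

$$e(a_i)+\tfrac12e(s_i)+\tfrac12e(d_i)\le\frac{2a_i^2+s_i^2+d_i^2}{2(x-s_l)}<\tfrac12e(s_l).$$

Together with $b_l\ge b_i$, this shows that $\rho_l/\rho_i$ is strictly increasing.

The ratio of the second sum in $w$ to the first is therefore zero up to $s_{j+1}$ and strictly increasing beyond. So $w$ is positive below $s_*$ and negative above it, and $s_*>s_{j+1}$.

On the cut, $\mathrm{Im}\,D_A=-w\,vv^T$. At $s_*$ all channels of $A$ are open, so $D_A(s_*)=\mathrm{Re}\,D(s_*)$. Summing eigenvalue phases as before, $\arg f_A$ changes by $-\pi[n_*-n_A(s_1)]$ between $s_1$ and $s_*$, and by $\pi(N-n_*)$ beyond $s_*$. Thus

$$\Delta_A=\pi[N+n_A(s_1)-2n_*].$$

The same expression with $n_*=N$ holds if $w$ has no zero. Now insert it in (8), with $r_A=1$. ∎

Since $s_*$ depends only on ratios of couplings, (14) is linear in $m_0^2$ and in the overall squared coupling $\gamma^2$. It gives the critical coupling from one value of the dispersion integral.

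As an example take the isovector fit [2,3]. It has $\gamma=1.14$, $m_0=1.42$ GeV and $\gamma_i^2=\gamma^2(2\sin^254^\circ,\,1,\,2\cos^254^\circ)$. On sheet II, $w$ is positive at $1.30\ \mathrm{GeV}^2$ and negative at $1.35\ \mathrm{GeV}^2$, so $s_*$ lies between these values.

Ref. [7] found two poles on this sheet. One emerges next to the real axis at about 0.75 of the fitted $\gamma^2$, and a broad one is first seen at 0.84. Result 2 adds three facts:

- There can be no third pole in $\mathcal G$.
- A pole can enter through the cut only at $s_*$.
- One pole is already in $\mathcal G$ at arbitrarily weak coupling, where $R=n_*=0$.

At strong coupling the poles cannot hide far to the left. Let $N=1$ and $x\le0$. Each factor $t/(t-s)$ lies in the disc with diameter $[0,1]$, and $-\Pi(0)<m_0^2$. Hence $|m_0^2+\Pi(s)|\le m_0^2$. Also $2|\rho_1|\ge|s|e^{(s_1+d_1)/\Lambda}$. A second-sheet pole with $x\le0$ therefore obeys

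$$\big[\gamma_1^2e^{(s_1+d_1)/\Lambda}-1\big]\,|s|\le m_0^2 .$$

For the isovector fit this means $|s|<1.11\ \mathrm{GeV}^2$.

## 4. The light $\sigma$ and its partner

Ref. [1] exhibits the $\sigma$ by keeping only the $u\bar u+d\bar d$ state and the $\pi\pi$ channel. Then $N=n=1$ and $\gamma_1^2=3\gamma^2=3.90$, and (9) gives $P+R=2$.

To see that $R=0$, use the Cauchy–Schwarz inequality:

$$-\frac{\Pi(s_1)}{\gamma_1^2}\le\frac1{2\pi}\int_0^\infty\sqrt{\frac{t+s_1}t}\,e^{-t/\Lambda}dt\le\frac{\sqrt{\pi\Lambda(s_1+\Lambda/2)}}{2\pi}<0.27\ \mathrm{GeV}^2 .$$

So $D>0.88\ \mathrm{GeV}^2$ below threshold. On $[a_1,s_1]$ one has $2\gamma_1^2|\rho_1|\le\frac12\gamma_1^2s_1e^{s_1/\Lambda}<0.16\ \mathrm{GeV}^2$. Thus $D_{\rm II}>0$, and the fitted model has exactly two complex poles in $\mathcal G$. The $\sigma$ has precisely one partner.

For massless pions one can also decide whether the poles lie above threshold. Then $s_1=a_1=0$ and $\rho_1=\frac12se^{-s/\Lambda}$. Since $D_{\rm II}$ is continuous at the origin and positive there, Results 1 and 2 hold on sheet II with $\varrho=0$ and $R=0$. Define

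$$U(s)=1/(g_1^TD^{-1}g_1).$$

**Result 3.** *Let channel 1 be massless, with any number of bare states and of further channels. The equation*

$$\mathrm{Im}\,U(-iy)=y\sin(y/\Lambda)$$

*has at most one root $y_1$ in $(0,\pi\Lambda/2)$. If it exists and $|U(-iy_1)|<y_1$, all second-sheet poles in $\mathcal G$ have $\mathrm{Re}\,s>0$. If $|U(-iy_1)|>y_1$, or if there is no root, exactly one has $\mathrm{Re}\,s<0$.*

*Proof.* The poles are the zeros of $F=U-ise^{-s/\Lambda}=Uf_{\rm II}/\det D$. By (4), $\mathrm{Im}\,U>0$ for $y>0$, and $\mathrm{Re}\,U>0$ for $x\le0$. The Nevanlinna representation gives

$$\frac{\mathrm{Im}\,U(-iy)}y=\beta+\int\frac{d\mu(t)}{t^2+y^2},\qquad\beta\ge0,\quad d\mu\ge0 .$$

This is positive and non-increasing in $y$, which proves uniqueness of the root.

Now follow $\arg F$ around the left half of the strip, starting from $F(0)>0$. It reaches $\pi/2$ at $-X$ and $2\pi$ at $-X-ih$. Along $y=h$ one has $\mathrm{Im}\,F>0$, so the phase arrives at $-ih$ between $2\pi$ and $3\pi$.

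On the imaginary axis $F=U-ye^{iy/\Lambda}$. Its real part is positive for $\pi\Lambda/2\le y\le h$, so there the phase stays within $\pi/2$ of $2\pi$. For smaller $y$, $F$ is real only at $y_1$, with $\mathrm{Im}\,F>0$ for $y<y_1$ and $\mathrm{Im}\,F<0$ for $y>y_1$.

The phase therefore ends at $0$ if $F(-iy_1)<0$. It ends at $2\pi$ if $F(-iy_1)>0$ or if there is no root. Finally, $F(-iy_1)=\mathrm{Re}\,U-y_1\cos(y_1/\Lambda)$ has the sign of $|U|-y_1$. ∎

For $N=n=1$ this criterion is explicit. Put $z=y/\Lambda$ and

$$p(z)=\int_0^\infty\frac{ze^{-t}dt}{t^2+z^2},\qquad q(z)=\int_0^\infty\frac{te^{-t}dt}{t^2+z^2}.$$

These are the tabulated auxiliary functions of the sine and cosine integrals, and $p'=-q$. From (2),

$$\frac{U(-iy)}\Lambda=\frac{m_0^2}{\gamma_1^2\Lambda}-\frac{1-zp}{2\pi}+iz\Big(\frac1{\gamma_1^2}+\frac q{2\pi}\Big).$$

Apart from the borderline case, both poles lie above threshold if and only if, for some $0<z<\pi/2$,

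$$\frac1{\gamma_1^2}=\sin z-\frac{q(z)}{2\pi},\qquad\frac1{2\pi}<\frac{m_0^2}{\gamma_1^2\Lambda}<\frac1{2\pi}+z\Big[\cos z-\frac{p(z)}{2\pi}\Big].\tag{15}$$

The lower limit is the no-tachyon condition.

By the first equation, $z$ decreases as $\gamma_1$ grows, and the square bracket has $z$-derivative $-1/\gamma_1^2<0$. The bracket vanishes at $z\simeq1.493$. So the window (15) is open exactly when

$$\gamma_1^2>\gamma_{1,c}^2\simeq1.04 .\tag{16}$$

This is the precise meaning of the "large coupling" of Ref. [1] in the chiral limit. It does not depend on the cutoff.

For the fitted $\gamma_1^2=3.90$ one finds $z\simeq0.40$, and the window runs from $0.16$ to $0.47$. The fit has $m_0^2/(\gamma_1^2\Lambda)=0.41$, which lies inside it.

## 5. The rôle of the Adler zero and of the form factor

The importance of Adler zeroes for the light scalars has often been stressed [1,6,12]. For equal masses it can be stated exactly.

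**Result 4.** *Take one bare state and one equal-mass channel, with $\varrho\to0$. Let $B$ be the number of bound states and $V$ the number of virtual states with $s>0$. Then $2P+V+B=4$. If the factor $s-a_1$ is removed from (1), then $2P+V+B=3$, so two complex poles in $\mathcal G$ are impossible at any coupling.*

*Proof.* The first statement is (9). Without the Adler factor,

$$\phi=\tfrac12(\theta_{s_1}-\theta_0)+y/\Lambda,$$

and $\rho_1$ diverges at $s=0$.

On a small semicircle $D_{\rm II}\simeq-2i\gamma_1^2\rho_1$, whose phase goes from $-\pi$ to $-\pi/2$. On the negative axis $\mathrm{Im}\,D_{\rm II}<0$, and the phase is again $-\pi/2$ at $-X$. It rises to $\pi$ at $-X-ih$.

On $y=h$ one has $\pi<\phi<3\pi/2$, so $\mathrm{Im}\,D_{\rm II}>0$, and the phase ends at $\pi$. Pieces (c)–(f) of Table 2 thus give $2\pi$. Pieces (a) and (b) give $\pi(1-B)-\pi V$. ∎

The Gaussian shape, by contrast, is not essential.

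**Result 5.** *Let all channels have equal masses, and replace the Gaussian in (1) by $[(\mu+s_i)/(\mu+s)]^\nu$, with $\mu>0$ and $\nu>3/2$. Replace the strip by the sector $0<\psi<3\pi/2\nu$, where $\psi=-\arg(s+\mu)$, and take $\varrho$ small. If the lower edge of the sector avoids the discs $|s|<a_i$, then (8)–(11), (13) and (14) hold unchanged.*

*Proof.* The last term of (6) becomes $\nu\psi$. On the lower edge,

$$\phi=\frac\pi2+\theta_{a}-\tfrac12\theta_0+\tfrac12\theta_{s_i}.$$

By (7), applied on the circle through $s$, one has $\theta_a\ge\theta_{|s|}=\theta_0/2$. So $\pi/2\le\phi<3\pi/2$.

On the semicircle $0\le\nu\psi\le\nu y/(\mu-\varrho)$, and the earlier estimate applies for small $\varrho$. On $(-\mu,-\varrho]$ one still has $\phi=-\pi$.

Piece (d) becomes a small arc around $-\mu$. There $r_A$ eigenvalues diverge, with phase $\pi/2+\nu\psi$ running from $\pi/2$ to $2\pi$. The others tend to the eigenvalues of $D(-\mu)$ compressed to the orthogonal complement of the $g_i$, $i\in A$, and these are positive.

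At infinity $D_A=-s+O(1)$, so the edge and a large arc together give $N\pi$. Table 2 is therefore unchanged. The ratios $\rho_l/\rho_i$ change only by constant factors, so the proof of Result 2 carries over as well. ∎

The total number of poles on a sheet grows with the power in the form factor [10]. The number in the sector next to the real axis does not.

## 6. Concluding remarks

Why can the poles of a strongly coupled model be counted without being found? There are two reasons:

- Unitarity and analyticity fix the sign of $\mathrm{Im}\,D$. A pole then needs $\mathrm{Re}\,\rho_i>0$ in some continued channel, and this is a purely kinematic condition.
- The couplings can change the count only through the real axis. For one bare state the cut can be crossed at just one energy, $s_*$.

The extra pole is thus not created by a large coupling. It belongs to the count at any coupling, and a large coupling can bring it above threshold.

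These are statements about the model. They do not compete with the dispersive determinations of the physical $\sigma$ and $\kappa$ positions [13], and a pole counted here may be very broad.

Three cases remain open. The negative $K\pi$ Adler zero of the original fit, $-0.42\ \mathrm{GeV}^2$, violates the assumption $a_i\ge0$. Sheets on which the $\pi\eta'$, $K\eta'$ or $\eta\eta'$ cut is crossed are not shown to be admissible in the full sectors of Table 1. Finally, for two mixing isoscalars, (8) and (10) give the count in terms of a phase on the real axis, but I have not proved the bound (13) there. It does apply to the $u\bar u+d\bar d$ and $s\bar s$ states taken separately.

## References

1. N. A. Törnqvist, *How to understand the lightest scalars*, hep-ph/0008136.
2. N. A. Törnqvist, Z. Phys. C **68** (1995) 647.
3. N. A. Törnqvist and M. Roos, Phys. Rev. Lett. **76** (1996) 1575.
4. E. van Beveren et al., Z. Phys. C **30** (1986) 615; E. van Beveren and G. Rupp, Eur. Phys. J. C **10** (1999) 469.
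5. M. Boglione and M. R. Pennington, Phys. Rev. D **65** (2002) 114010.
6. Z.-Y. Zhou and Z. Xiao, arXiv:1007.2072 and arXiv:2008.08002.
7. T. Wolkanowski, F. Giacosa and D. H. Rischke, arXiv:1508.00372.
8. R. J. Eden and J. R. Taylor, Phys. Rev. **133** (1964) B1575; D. Morgan and M. R. Pennington, Phys. Rev. D **48** (1993) 1185.
9. A. K. Likhoded and G. P. Pronko, Int. J. Theor. Phys. **36** (1997) 2335; Z. Xiao and Z.-Y. Zhou, arXiv:1608.00468 and arXiv:1608.06833.
10. W. Hao, J.-J. Wu and J.-L. Fu, arXiv:2506.02526.
11. N. Levinson, Kgl. Danske Vid. Selsk. Mat.-Fys. Medd. **25** (1949) no. 9; O. Penrose, Phys. Fluids **3** (1960) 258; Y. Kamiya and T. Hyodo, arXiv:1711.04558.
12. G. Rupp, F. Kleefeld and E. van Beveren, hep-ph/0412078.
13. I. Caprini, G. Colangelo and H. Leutwyler, Phys. Rev. Lett. **96** (2006) 132001; S. Descotes-Genon and B. Moussallam, Eur. Phys. J. C **48** (2006) 553.
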